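\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.07in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\wt}{wt}

\title{Global EDF and Rate-Monotonic Schedulability\\ of Sporadic Tasks are PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sporadic real-time task releases jobs at unpredictable times, subject to a minimum separation. The schedulability problem asks whether a given scheduler meets every deadline under every release pattern. For the two standard schedulers, Earliest Deadline First (EDF) and Rate Monotonic, the worst pattern on one processor goes back to Liu and Layland in 1973. On several processors no such pattern is known. Bonifaci and Marchetti-Spaccamela placed the problem in \(\PSPACE\) and asked for its exact complexity.

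We prove that it is \(\PSPACE\)-complete for both schedulers, already on two processors. This holds when deadlines equal periods and the total utilization is at most \(1+\epsilon\), whereas utilization at most \(1\) guarantees schedulability. For EDF with deadlines at most the periods, the problem is \(\PSPACE\)-complete even when all numbers are written in unary. The corresponding unary problem for fixed priorities is \(\coNP\)-complete. The first result builds on the recent \(\PSPACE\)-completeness proof for Pinwheel Scheduling. The unary result for EDF uses a new reduction, in which a delay of constant length passes from job to job only as long as the releases encode a valid computation.
\end{abstract}

\section{Introduction}

A \emph{sporadic task} \((C,D,T)\) releases jobs at least \(T\) time units apart. Each job needs \(C\) units of processor time within \(D\) units of its release. A \emph{global} scheduler on \(m\) processors ranks the pending jobs and runs the first \(m\), with preemption and migration. \emph{Earliest Deadline First} (EDF) ranks jobs by deadline. A \emph{fixed-priority} scheduler uses a fixed order of the tasks, and \emph{Rate Monotonic} (RM) orders them by increasing \(T\). A task system is \emph{schedulable} if no release pattern makes the scheduler miss a deadline. This is the basic property to be verified in a hard real-time system. Throughout the paper, deadlines are \emph{constrained}, meaning \(D\le T\). They are \emph{implicit} if \(D=T\).

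On one processor it suffices to examine one pattern, in which all tasks start together and release as often as they can \cite{LL73,BMR90}. On two processors this fails. A standard example has the tasks \((1,1,2)\), \((1,1,3)\) and \((5,6,6)\); see \cite{DB11}. If they start together and release as often as they can, every deadline is met. If the first task postpones its second job from time \(2\) to time \(3\), both processors are taken twice before time \(6\), and the third task misses its deadline. To find the worst pattern, an adversary must therefore solve a recurrent scheduling problem of its own.

\paragraph{Complexity status.}
Global EDF and RM have been studied since the work of Dhall and Liu \cite{DL78}, mostly through sufficient tests. Baker and Cirinei gave an exact test by exhaustive search \cite{BC07}. Bonifaci and Marchetti-Spaccamela showed that polynomial space suffices. They noted that no lower bound beyond the \(\coNP\)-hardness of the one-processor case \cite{ER10} was known, and asked for the precise complexity \cite{BM12}. Geeraerts, Goossens and Lindstr\"om proved \(\PSPACE\)-completeness when the scheduler is part of the instance \cite{GGL13}, which gives no lower bound for EDF or for fixed priorities.

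\paragraph{Our results.}
We answer the question for both schedulers.

\begin{theorem}\label{thm:edf}
Global EDF schedulability of constrained-deadline sporadic tasks on two processors is \(\PSPACE\)-complete, even when all parameters are written in unary.
\end{theorem}

With binary parameters, hardness reaches the simplest version of the model. The \emph{utilization} of a task system is \(U=\sum_iC_i/T_i\).

\begin{theorem}\label{thm:implicit}
Fix a rational \(\epsilon>0\). On two processors, global EDF schedulability and global RM schedulability of implicit-deadline sporadic tasks with \(U\le1+\epsilon\) are both \(\PSPACE\)-complete, for parameters written in binary.
\end{theorem}

The bound on \(U\) is sharp: both schedulers meet all implicit deadlines on two processors when \(U\le1\) \cite{GFB03,BCL05}. For RM the binary encoding is needed unless \(\NP=\PSPACE\), because fixed-priority schedulability with unary parameters is \(\coNP\)-complete (Proposition~\ref{prop:unary}).

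Both theorems extend to every fixed \(m\ge2\), with \(m-1+\epsilon\) in place of \(1+\epsilon\) (Corollary~\ref{cor:more}). Deciding whether \emph{some} fixed priority order works is also \(\PSPACE\)-complete (Corollary~\ref{cor:assign}). Since \(\PSPACE\) is closed under complement, the theorems limit what any exact test can look like.

\begin{corollary}
Unless \(\NP=\PSPACE\), neither schedulability nor unschedulability under global EDF or RM has certificates that can be checked in polynomial time. For EDF, the same is true of pseudopolynomial time.
\end{corollary}

\subsection{A note on the second processor}

When a single processor idles, no work is pending, and earlier delays have no further effect. When one of two processors idles, the other may still be running a job that was delayed earlier. That job can go on to delay a job of lower priority. Under fixed priorities, such a chain passes through each task at most once. Under EDF, priorities fall as time advances, so the chain can return to a task any number of times. Theorem~\ref{thm:edf} uses a long chain of this kind. Theorem~\ref{thm:implicit} instead places the whole computation inside the window of one long job.

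\subsection{Technical overview}

Both constructions have one long task \(X\) and many short tasks. A job of \(X\) waits only while two short jobs run. One short task, the \emph{gate}, has a small period. The adversary does best by running each of the other short jobs beside a gate job, so the gate jobs act as bins.

\paragraph{Step 1: Constraint Logic to Bin Reconfiguration (Section~\ref{sec:ncl}).}
We introduce a problem about items in an ordered row of bins. Between two placements an item may move to any later bin, but only a bounded distance towards earlier bins. This restriction is enough to simulate edge reversals in constraint logic.

\paragraph{Step 2: Bin Reconfiguration to global EDF (Section~\ref{sec:edf}).}
A job of \(X\) can finish near its deadline only if the short jobs in its window form a placement. Relative deadlines fix the order of the bins, and minimum separations bound the movement of items. A job of \(X\) that finishes at its deadline delays a gate job by three time units, which enlarges the first bin of the next window. Every placement can pass this delay on, but a chain of delays can only begin with an initial placement. One extra job turns the delay into a deadline miss. That job fits only in a final placement, and using it shifts the gate so that the delay cannot be passed on again.

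\paragraph{Step 3: Daily Scheduling to implicit deadlines (Section~\ref{sec:implicit}).}
This reduction is independent of the first two. All short jobs have unit length, and there are only slightly more partners than gate jobs. If the Daily Scheduling instance is feasible, every gate job can get a partner. Otherwise the adversary must regularly leave a gate job alone or postpone it, and this costs more than the spare partners can repay.

\subsection{Related work}

\paragraph{Pinwheel Scheduling.}
Our starting point is the theorem of Fotakis, Kanellopoulos, Mitropoulos, Pagourtzis, Papadimitriou, Pergaminelis and Tolias that Pinwheel Scheduling is \(\PSPACE\)-complete \cite{F26}. Theorem~\ref{thm:implicit} uses their hardness result for Daily Scheduling. It also adapts their dyadic clock and their choice of day boundaries from maximum gaps to minimum gaps, the kind of constraint studied in \cite{KS20}. Theorem~\ref{thm:edf} uses none of their results, but it borrows their idea of storing information in positions whose movement is bounded in one direction.

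\paragraph{Real-time scheduling.}
Work carried into a window by earlier jobs is a central concern of sufficient tests such as \cite{Bar07,BerC07}; Davis and Burns survey the area \cite{DB11}. Ekberg and Baruah classified many partitioned scheduling problems within the polynomial hierarchy \cite{EB21}. For the richer model of recurrent tasks with precedence graphs, feasibility is \(\PSPACE\)-hard \cite{BM25}. Feasibility asks whether any valid schedule exists and is a different question from ours. Table~\ref{tbl:results} compares our results with those for one processor.

\paragraph{Reconfiguration.}
Theorem~\ref{thm:edf} starts from the constraint logic of Hearn and Demaine \cite{HD05}. Edges that point to neither endpoint during a reversal appear in Viglietta's asynchronous version \cite{Vig13}. Encoding identities in the digits of item sizes follows classical strong \(\NP\)-hardness proofs \cite{GJ79}.

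\begin{table}[t]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Scheduler & Deadlines & Encoding & One processor & Two processors (this paper)\\
\midrule
EDF & implicit & binary & in \(\mathsf P\) \cite{LL73} & \(\PSPACE\)-complete\\
EDF & constrained & unary & \(\coNP\)-complete \cite{EY15} & \(\PSPACE\)-complete\\
RM & implicit & binary & \(\NP\)-complete \cite{EY17} & \(\PSPACE\)-complete\\
Fixed priority & constrained & unary & in \(\mathsf P\) \cite{JP86} & \(\coNP\)-complete\\
\bottomrule
\end{tabular}
\caption{The complexity of schedulability for sporadic tasks.}\label{tbl:results}
\end{table}

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and the problems we reduce from. The reductions occupy Sections~\ref{sec:ncl}--\ref{sec:implicit}. Section~\ref{sec:main} derives the theorems above and their consequences.

\section{Preliminaries}\label{sec:prelim}

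\subsection{Sporadic tasks and global scheduling}

A task system is an explicit list of integer triples \((C,D,T)\) with \(1\le C\le D\le T\). A \emph{release pattern} gives each task a set of nonnegative release times, any two at least \(T\) apart. A job is \emph{pending} from its release until it finishes, and it \emph{waits} when it is pending but not running. EDF breaks ties by a fixed order of the tasks. We let every job run for exactly \(C\) units, because under these schedulers shortening a job never delays a completion \cite{HL94}.

In the decision problems, release times are integers, as in \cite{BM12}. Our completeness proofs use integer releases and do not depend on ties, and the soundness proofs for Theorems~\ref{thm:edf} and~\ref{thm:implicit} allow real releases. Those lower bounds therefore also hold in continuous time.

\begin{proposition}[\cite{BM12}]\label{prop:space}
Global EDF and global fixed-priority schedulability of constrained-deadline sporadic tasks belong to \(\PSPACE\).
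\end{proposition}

We consider a schedule only up to its first missed deadline. Until then each task has at most one pending job. The soundness proofs rely on the following property of two processors.
\begin{equation}\label{eq:two}
\text{Whenever a job waits, two jobs that outrank it are running.}\tag{\(*\)}
\end{equation}

\begin{lemma}\label{lem:short}
Suppose that a system consists of one task \(X\) and of \emph{short} tasks whose execution times sum to \(W\) and whose relative deadlines exceed \(W\). Then every maximal interval in which some short job is pending has length at most \(W\). In particular, the first missed deadline, if there is one, belongs to \(X\).
\end{lemma}
\begin{proof}
Let the interval start at \(t\). By \eqref{eq:two}, some short job runs at every moment of it. Each short task releases at most one job in \([t,t+W]\), so the interval ends by \(t+W\).
\end{proof}

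\subsection{Constraint Logic}

A \emph{constraint graph} is a simple graph of maximum degree three with edge weights \(\wt(e)\in\{1,2\}\). An orientation is \emph{legal} if every vertex has incoming weight at least \(2\). A \emph{move} turns one legal orientation into another by reversing one edge.

\begin{theorem}[\cite{HD05}, the edge-to-edge problem]\label{thm:ncl}
The following problem is \(\PSPACE\)-complete. The input is a constraint graph, two distinct edges \(e_\alpha,e_\beta\), and endpoints \(u_\alpha\in e_\alpha\), \(u_\beta\in e_\beta\). The question is whether a sequence of moves leads from some legal orientation in which \(e_\alpha\) leaves \(u_\alpha\) to one in which \(e_\beta\) leaves \(u_\beta\).
\end{theorem}

\subsection{Bin Reconfiguration}

\begin{definition}\label{def:bins}
An instance lists bins \(0,\ldots,2b-1\), where \(b\ge3\), with \emph{thresholds} \(\theta_k\in\{0,\ldots,9\}\), and items grouped into \emph{families}. Each family uses a set of bins from \(\{0,\ldots,b+1\}\) and has as many items as it has bins. A bin is used by at most three families. Item \(i\) has a \emph{value} \(v_i\in\{0,\ldots,9\}\) and a \emph{descent bound} \(\delta_i\in\{0,\ldots,b-2\}\). Two families are distinguished: \(\alpha=\{\alpha_0,\alpha_1\}\) is the only family of bin \(0\), and \(\beta=\{\beta_0,\beta_1\}\) is the only family of bin \(b+1\). The items \(\alpha_j\) and \(\beta_j\) have value \(j\).

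A \emph{placement} \(\pi\) maps each family bijectively to its bins, so that every bin \(k\) receives total value at least \(\theta_k\). It is \emph{initial} if \(\pi(\alpha_1)=0\) and \emph{final} if \(\pi(\beta_1)=b+1\). A placement \(\pi'\) \emph{may follow} \(\pi\) if \(\pi'(i)\ge\pi(i)-\delta_i\) for every item \(i\). A \emph{solution} is a sequence of placements from an initial one to a final one, each of which may follow its predecessor.
\end{definition}

\subsection{Daily Scheduling}

An instance of \emph{Daily Scheduling} \cite{F26} has a width \(w\) and \(n\) pairs of integers \(b_i\ge1\), \(\delta_i\ge0\), written in binary. A schedule makes job \(i\) due on one residue class of days modulo \(b_i\) and gives it an hour in \(\{1,\ldots,w\}\) on each such day. It is feasible if jobs due on the same day get different hours, and the hour of job \(i\) rises by at most \(\delta_i\) from one visit to the next. The instance is \emph{saturated} if \(\sum_i1/b_i=w\). Let \(L=\lcm_ib_i\).

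\begin{theorem}[{\cite[Theorems 3.1 and 4.1, Lemma 2.5]{F26}}]\label{thm:daily}
Feasibility of saturated Daily Scheduling is \(\PSPACE\)-hard. A feasible schedule of a saturated instance occupies every hour of every day. An instance is feasible if its conditions can be met on more than \(\max_ib_i+Lw^n\) consecutive days.
\end{theorem}

\section{From Constraint Logic to Bin Reconfiguration}\label{sec:ncl}

\begin{theorem}\label{thm:bins}
It is \(\PSPACE\)-hard to decide whether an instance of Bin Reconfiguration has a solution.
\end{theorem}

\subsection{Construction}

Take an instance of the problem in Theorem~\ref{thm:ncl}. A \emph{half-edge} is a pair \((e,u)\) with \(u\in e\). Create a \emph{vertex bin} for each vertex, then a \emph{transit bin} for each half-edge, and then an \emph{edge bin} for each edge. Number them \(1,\ldots,b-2\) in this order; this defines \(b\). Vertex bins have threshold \(8\). The bin of edge \(e\) has threshold \(4\wt(e)\), increased by one for \(e_\alpha\) and \(e_\beta\). All other thresholds are zero.

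Each half-edge \((e,u)\) has a family that uses the vertex bin \(k\) of \(u\), its own transit bin, and the edge bin \(k'\) of \(e\). One of its items, the \emph{token}, has descent bound \(k'-k-1\). Its value is \(4\wt(e)\), increased by one for \((e_\alpha,u_\alpha)\) and \((e_\beta,u_\beta)\). The other two items have value zero. The family \(\alpha\) uses bin \(0\) and the bin of \(e_\alpha\). The family \(\beta\) uses bin \(b+1\) and the bin of \(e_\beta\). Every item that is not a token has descent bound \(b-2\). Edge bins have numbers between \(3\) and \(b-2\), so these items move freely among the bins of their families.

The thresholds say exactly the following.
\begin{enumerate}[label=(\roman*)]
\item The tokens in a vertex bin belong to edges of total weight at least \(2\).
\item Every edge bin contains a token.
\item If \(\alpha_1\) is in bin \(0\), the token of \((e_\alpha,u_\alpha)\) is in its edge bin. If \(\beta_1\) is in bin \(b+1\), the token of \((e_\beta,u_\beta)\) is in its edge bin.
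\end{enumerate}
The descent bounds forbid only the direct move of a token from its edge bin to its vertex bin.

\subsection{Completeness}

Represent a legal orientation by putting the token of \((e,u)\) in its vertex bin if \(e\) enters \(u\), and in its edge bin otherwise. Start from the first orientation of a sequence of moves, with \(\alpha_1\) in bin \(0\) and \(\beta_1\) in its edge bin. Then exchange \(\alpha_0\) and \(\alpha_1\).

To turn an edge \(e\) from \(u\) towards \(u'\), move the token of \((e,u)\) to the edge bin and, in the same step, move the token of \((e,u')\) to its transit bin. Condition (i) holds because the orientations before and after the move are legal. In the next step, move the latter token to its vertex bin. After the last move, exchange \(\beta_0\) and \(\beta_1\). This is a solution.

\subsection{Soundness}

Let \(\pi_1,\ldots,\pi_r\) be a solution, and let \(E_j\) be the set of half-edges whose tokens are in their vertex bins under \(\pi_j\). An orientation \emph{extends} \(E_j\) if \(e\) enters \(u\) for all \((e,u)\in E_j\). Extensions exist by (ii). They are all legal by (i), so any two of them are connected by moves.

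If \((e,u)\in E_j\cup E_{j+1}\), then its token is not in the edge bin under \(\pi_j\). By (ii), the union contains at most one half of each edge, so \(E_j\) and \(E_{j+1}\) have a common extension. Hence every extension of \(E_1\) is connected to every extension of \(E_r\). By (iii), we may choose the former so that \(e_\alpha\) leaves \(u_\alpha\), and the latter so that \(e_\beta\) leaves \(u_\beta\). This proves Theorem~\ref{thm:bins}.\qed

\section{From Bin Reconfiguration to global EDF}\label{sec:edf}

\begin{theorem}\label{thm:relay}
Given an instance of Bin Reconfiguration, one can compute in polynomial time a constrained-deadline task system with polynomially bounded parameters such that global EDF on two processors can miss a deadline if and only if the instance has a solution.
\end{theorem}

\subsection{Construction}

\paragraph{Sizes.}
Let \(K=2b\). Suppose that there are \(\nu\) items, in families numbered \(1,\ldots,n\). Put \(\Lambda=\nu n^3+1\) and \(M=1000(\nu+K)\). The \emph{code} of family \(g\) is
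\[
\kappa_g=M(1+g\Lambda+g^2\Lambda^2+g^3\Lambda^3).
\]
Let \(\sigma_k\) be the sum of the codes of the families that use bin \(k\), and let
\[
B=10\kappa_n,\qquad A=\sigma_0,\qquad R=B-A .
\]
An item \(i\) of family \(g\) has \emph{size} \(\kappa_g-100v_i\). Thus \(\alpha_0\) has size \(A\) and \(\alpha_1\) has size \(A-100\). For \(k=1,\ldots,K-1\) we add \emph{anchor \(k\)}, of size \(B-5-\sigma_k+100\theta_k\). Items and anchors are called \emph{pieces}. Every anchor has size at least \(7\kappa_n-5\). The codes of all items sum to \(\sum_k\sigma_k\), so the total size \(I\) of the pieces satisfies
\begin{equation}\label{eq:total}
I\ \ge\ (K-1)(B-5)+A-900\nu\ >\ (K-1)B+14 .
\end{equation}

\begin{lemma}\label{lem:codes}
If the codes of a set of items sum to \(\sigma_k\), then the set consists of one item from each family that uses bin \(k\).
\end{lemma}
\begin{proof}
Divide both sums by \(M\) and compare their digits in base \(\Lambda\); there are no carries. The two multisets of family numbers have the same cardinality, which is at most three, and the same first three power sums. By Newton's identities they are equal.
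\end{proof}

\paragraph{Times.}
Define
\[
W=I+B+5,\qquad Q=10W,\qquad P=KQ-R,\qquad N=I+3(K-1),
\]
\[
a_k=kQ-R-3,\qquad T_Z=a_b+B+18=bQ+A+15 .
\]
When a job of \(X\) has the window \([0,P)\), the intended release time of the \(k\)-th gate job is \(a_k\). Note that \(a_0<0\), and that \(A\), \(R\) and \(B\) all lie between \(1000\) and \(W\).

\paragraph{Tasks.}
The system has the following tasks.
\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
Task & \(C\) & \(D\) & \(T\)\\
\midrule
long task \(X\) & \(P-N-2\) & \(P\) & \(KQ\)\\
gate \(G\) & \(B\) & \(Q-19\) & \(Q\)\\
helper \(H\) & \(3\) & \(Q-20\) & \(Q\)\\
trigger \(Z\) & \(2\) & \(P-T_Z-1\) & \(T_Z\)\\
anchor \(1\) & its size & \(P-a_1-1\) & \(KQ\)\\
anchor \(k\ge2\) & its size & \(P-a_k-21\) & \(KQ\)\\
item \(i=\beta_0\) & its size & \(P-a_{b+1}-1\) & \((K-\delta_i)Q\)\\
item \(i\ne\beta_0\) & its size & \(P-a_{b+1}-21\) & \((K-\delta_i)Q\)\\
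\bottomrule
\end{tabular}
\end{center}
All parameters are polynomially bounded and satisfy \(C\le D\le T\). Lemma~\ref{lem:short} applies with this value of \(W\), so every short job finishes within \(W\) of its release. Three further facts can be read from the table.
\begin{enumerate}[label=(F\arabic*)]
\item A short job can outrank a job of \(X\) released at time \(0\) only if it is released by time \(P-D\).
\item Every piece has \(T>(P-D)+2W\). For items this uses \(K-\delta_i\ge b+2\).
\item Every short task other than \(G\), \(H\) and anchor \(K-1\) has \(D\ge2Q-18\). So a pending job of such a task never outranks a pending job of \(G\) or \(H\).
\end{enumerate}

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
If the instance has a solution, then some release pattern makes \(X\) miss a deadline.
\end{lemma}
\begin{proof}
Let \(\pi_1,\ldots,\pi_r\) be a solution. By repeating a placement we may assume \(r\ge2\). Release \(r\) jobs of \(X\) exactly \(KQ\) apart, the first at time \(Q\). Each defines a \emph{round}, and times in a round are measured from the release of its job of \(X\). In round \(j<r\), release
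\begin{itemize}
\item \(G\) and \(H\) at \(a_0,\ldots,a_{K-1}\), and \(Z\) at \(a_1\);
\item the item that \(\pi_j\) puts in bin \(0\), at time \(0\);
\item anchor \(k\) and the items that \(\pi_j\) puts in bin \(k\), at time \(a_k\), for each \(k\ge1\).
\end{itemize}
Round \(r\) differs in three ways. The releases at \(a_k\) with \(k\ge b\) are postponed by \(20\). The item of bin \(0\) is released at time \(1\). The trigger is released at \(0\) and at \(T_Z\), instead of at \(a_1\).

All separations are respected. In particular, an item that descends by \(d\le\delta_i\) bins has releases at least \((K-d)Q\) apart. Every short job of a round has its deadline before \(P\), so it outranks that round's job of \(X\).

\emph{Bins \(k\ge1\).} The gate job is outranked only by the helper, so it runs for \(B\) units without interruption. Since the threshold is met, the pieces released with it have total size at most \(B-5\). These pieces, the helper and possibly the trigger therefore run one at a time beside the gate, and \(X\) waits for their total length. In round \(r\), the second trigger job takes the last two units of bin \(b\). The job of \(X\) is still pending after the last bin, as \(a_{K-1}+20+B<P-N-2\).

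\emph{Bin \(0\).} In round \(1\) the first gate job runs until \(a_0+B=A-3\), and \(\alpha_1\) fits beside it. In total \(X\) waits for \(I+3(K-1)+2=N+2\) units, so it finishes exactly at its deadline. That deadline is time \(-R\) of the next round. During \([a_0,-R)\), this job of \(X\) and the new helper job hold both processors. The new gate job therefore runs from \(-R\) until \(A\), and either item of \(\alpha\) fits beside it. By induction, \(X\) finishes exactly at its deadline in every round \(j<r\).

In round \(r\) the gate again runs until \(A\). The trigger runs during \([0,1)\) and is then preempted by the item, whose deadline is earlier. If the item is \(\alpha_1\), both finish beside the gate. If it is \(\alpha_0\), both have one unit left at time \(A\) and then run together. In either case, bin \(0\) makes \(X\) wait at least one unit longer than the size of the item. So \(X\) waits at least \(N+3\) units and misses its deadline.
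\end{proof}

\subsection{Soundness: reading a placement}

Fix a release pattern with a missed deadline. Consider a job \(J\) of \(X\) whose deadline is no later than the first miss, and shift time so that its window is \([0,P)\). The previous job of \(X\), if there is one, has finished by time \(-R\). Let \(x\) be the time for which \(J\) waits in its window. Then \(J\) misses its deadline exactly when \(x>N+2\). We call \(J\) \emph{late} if \(x>N\).

A short job \emph{interferes} if it outranks \(J\) and runs at some time in the window. Such a job is released in \((-W,P-D]\). So there are at most \(K\) interfering jobs of \(G\), at most \(K\) of \(H\), at most two of \(Z\), and by (F2) at most one of each piece.

For \(t\in[0,P)\), let \(g(t)\in\{0,1\}\) be the number of interfering gate jobs running at \(t\), and let \(u(t)\) be the number of other interfering jobs running at \(t\). Let \(\chi(t)\) be \(1\) if \(J\) waits at \(t\) and \(0\) otherwise, and put \(\ell(t)=u(t)-\chi(t)\). By \eqref{eq:two}, \(\ell(t)\ge0\). Moreover:
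\begin{enumerate}[label=(W\arabic*)]
\item If \(g(t)=0\) and an interfering job is pending, then \(\ell(t)\ge1\). Indeed, \eqref{eq:two} gives \(u(t)\ge1\), and \(u(t)\ge2\) if \(J\) waits.
\item We have \(u(t)\le g(t)+2\ell(t)\). This follows from \(u(t)\le1+\ell(t)\) and (W1).
\end{enumerate}
The \emph{missing work} of a piece is its size minus the time its interfering job runs in the window; it is the whole size if there is no such job. The \emph{waste} \(\omega\) is \(\int_0^P\ell(t)\,dt\) plus the missing work of all pieces. If the interfering jobs of \(H\) and \(Z\) run for \(y\) units in the window, then
\begin{equation}\label{eq:waste}
x=I+y-\omega .
\end{equation}
Since \(y\le3K+4\), a late job has \(\omega<7\).

\begin{lemma}\label{lem:placement}
Let \(J\) be late.
\begin{enumerate}[label=(\alph*)]
\item There are exactly \(K\) interfering gate jobs \(G_0,\ldots,G_{K-1}\). The release time \(\rho_k\) of \(G_k\) lies in \((kQ-W,\ kQ-R+19]\).
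\item Every piece has an interfering job, and it runs simultaneously with exactly one \(G_k\). We say that the piece is in bin \(k\). Its job is then released in \((kQ-2W,\ kQ+W)\).
\item Anchor \(k\) is in bin \(k\), and the bins of the items form a placement \(\pi_J\).
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (W2), \(I\le\int_0^Pg(t)\,dt+2\omega\). By \eqref{eq:total}, \(K-1\) gate jobs are not enough. The first of the \(K\) jobs is released after \(-W\), and the last by \(P-(Q-19)\). The bounds follow because releases are at least \(Q\) apart.

(b) If a piece never ran together with an interfering gate job in the window, then by (W1) its whole size would count as waste, contradicting \(\omega<7\). Now \(G_k\) is pending only within \((kQ-W,kQ+W)\), and the job of the piece is pending for at most \(W\) units. This gives both uniqueness and the range of the release time.

(c) Integrate (W2) over the part of \((kQ-2W,kQ+2W)\) inside the window. The pieces in bin \(k\) have total size less than \(14\) plus the time that \(G_k\) runs in the window. For \(k\ge1\) this bound is \(B+14\).

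After time \(-R\), by (F3), \(G_0\) can wait only while both \(H\) and anchor \(K-1\) run, which is for at most \(3\) units. So \(G_0\) finishes by \(-R+19+3+B=A+22\), and bin \(0\) holds less than \(A+36\).

Hence bin \(0\) holds no anchor and every other bin holds at most one. By (F1) and (b), anchor \(k\) is in one of the bins \(1,\ldots,k\). By induction it is in bin \(k\).

Let \(\sigma_k'\) and \(V_k\) be the sums of the codes and of the values of the items in bin \(k\). The size bounds give
\begin{equation}\label{eq:fit}
\sigma'_k-\sigma_k+100(\theta_k-V_k)<36
\end{equation}
for \(k\ge1\). They also give \eqref{eq:fit} for \(k=0\) when \(\theta_0=0\). We may assume \(\theta_0=0\): a threshold \(\theta_0\ge2\) excludes all placements, and \(\theta_0=1\) is dealt with in the remark after this proof.

As \(V_k\le9\nu\), we get \(\sigma_k'-\sigma_k<M\). Both terms are multiples of \(M\), so \(\sigma'_k\le\sigma_k\). The two sides have the same sum over all bins, so \(\sigma'_k=\sigma_k\) for every \(k\). By Lemma~\ref{lem:codes}, each family is mapped bijectively to its bins. Finally, \eqref{eq:fit} gives \(V_k\ge\theta_k\).
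\end{proof}

The instances of Section~\ref{sec:ncl} all have \(\theta_0=0\), and they are the only ones needed for Theorem~\ref{thm:edf}. A general instance with \(\theta_0=1\) keeps \(\alpha_1\) in bin \(0\) forever. Before the construction, remove \(\alpha\) from its second bin, attach it to a new bin of threshold zero, and set \(\theta_0=0\). The new bin can be inserted directly after bin \(0\), with \(b\) increased by one, which preserves all other distances and the answer.

Now that the anchors are located, we can sharpen the count. Let \(f\le-R\) be the completion time of the previous job of \(X\), or \(-\infty\) if there is none.

\begin{lemma}\label{lem:fine}
Let \(J\) be late, and let \(z\le2\) be the number of interfering trigger jobs. Then \(G_0\) finishes by \(\max(\rho_0,f)+B\), the job \(G_b\) never waits, and
\begin{equation}\label{eq:fine}
x\le N+2z-\omega .
\end{equation}
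In particular, \(\omega<4\).
\end{lemma}
\begin{proof}
Anchor \(K-1\) has a job released in \(((K-1)Q-2W,\ (K-1)Q+W)\), and its previous job is released at least \(KQ\) earlier. So it is not pending during \([-W,\ bQ+W]\). By (F3) and \eqref{eq:two}, an interfering job of \(G\) or \(H\) can wait during this interval only before time \(f\). This proves the first two claims.

If \(K\) helper jobs interfered, the first would be released by \(P-(Q-20)-(K-1)Q=20-R\). It would finish by \(23-R<0\), a contradiction. Hence \(y\le3(K-1)+2z\), and \eqref{eq:waste} gives \eqref{eq:fine}.
\end{proof}

\subsection{Soundness: tracing a miss backwards}

A late job is \emph{triggered} if two trigger jobs interfere and the second runs at some time together with an interfering gate job. A late job is \emph{linked} if \(f>\max(\rho_0,a_0+1)\).

\begin{lemma}\label{lem:trigger}
If \(J\) is triggered, then \(\rho_b>a_b+9\) and \(\pi_J\) is final.
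\end{lemma}
\begin{proof}
Let the first interfering trigger job be released at \(\zeta\). We claim that \(\zeta>-9\). Suppose that \(\zeta<0\). This job is pending throughout \([\max(\zeta,-R),0)\), and no job of \(X\) is pending there. By \eqref{eq:two}, at each moment of that interval the trigger, the helper or a piece runs. The first two account for at most \(2+3\) units. A job of a piece that runs there is released after \(-2W\). By (F2) it is the interfering job of that piece, so the time it runs there is missing work. The pieces thus account for at most \(\omega<4\) units. The interval is shorter than \(9\), and the claim follows since \(R>9\).

The second trigger job is therefore released in \((T_Z-9,\ T_Z+1]\). The only interfering gate job it can meet is \(G_b\). As \(G_b\) never waits, \(\rho_b+B>T_Z-9\), which says that \(\rho_b>a_b+9\).

It follows that \(\rho_{b+1}>a_{b+1}+9\). By (F1), the interfering job of \(\beta_0\) is released by \(a_{b+1}+1\). If \(\beta_0\) were in bin \(b+1\), this job would be pending throughout \([a_{b+1}+1,\rho_{b+1})\), and (W1) would give \(\omega>8\). So bin \(b+1\) holds \(\beta_1\).
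\end{proof}

\begin{lemma}\label{lem:gain}
Let \(J\) be late. Put \(c=2\) if \(J\) is triggered and \(c=0\) otherwise. Then \(x\le N+2+c\). If \(J\) is not linked and \(\pi_J\) is not initial, then \(x\le N+c\).
\end{lemma}
\begin{proof}
Let \(\omega'\) be the missing work of all pieces plus \(\int_0^{2Q}\ell(t)\,dt\). If \(z=2\) and \(J\) is not triggered, then by (W1) the second trigger job causes \(2\) units of waste after time \(2Q\). So in all cases \eqref{eq:fine} gives \(x\le N+2+c-\omega'\). It remains to show that \(\omega'\ge2\) under the additional assumptions.

Let \(e=\max(0,\rho_0-a_0-1)\). Since \(J\) is not linked, Lemma~\ref{lem:fine} shows that \(G_0\) finishes by \(a_0+1+e+B=A-2+e\). Bin \(0\) holds \(\alpha_0\), of size \(A\). So at least \(2-e\) units of \(\alpha_0\) are missing or run without the gate, the latter before time \(2W\).

If \(e>0\), then \(\rho_1\ge a_1+1+e\). The job of anchor \(1\) is released by \(a_1+1\) and is still pending at \(\rho_1\). By (W1) this causes another \(e\) units of waste, after time \(2W\). Hence \(\omega'\ge2\).
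\end{proof}

\begin{lemma}\label{lem:link}
Let \(J\) be linked, and let \(J'\) be the previous job of \(X\). Then \(J'\) is late and not triggered, and \(\pi_J\) may follow \(\pi_{J'}\).
\end{lemma}
\begin{proof}
Suppose that \(J'\) is released at \(-KQ-\eta\), where \(\eta\ge0\), and waits for \(x'\) units. It meets its deadline, so \(x'\le N+2\) and
\[
f=-KQ-\eta+(P-N-2)+x'=(a_0+1)+(x'-N-\eta).
\]
As \(f>a_0+1\), we get \(x'>N+\eta\). So \(J'\) is late and \(\eta<2\).

The job \(G_0\) of \(J\) comes after all \(K\) gate jobs that interfere with \(J'\). It is released before \(f\), hence before the deadline of \(J'\). In the time coordinates of \(J'\), its gate job number \(b\) is therefore released before \(P-(K-b)Q=a_b+3\). By Lemma~\ref{lem:trigger}, \(J'\) is not triggered.

Finally, let item \(i\) be in bin \(k'\) for \(J'\) and in bin \(k\) for \(J\). The two interfering jobs are distinct, since the first finishes by the deadline of \(J'\). Lemma~\ref{lem:placement}(b) gives
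\[
(K-\delta_i)Q\ \le\ KQ+\eta+(k-k')Q+3W .
\]
Since \(\eta+3W<Q\), this implies \(k\ge k'-\delta_i\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relay}]
One direction is Lemma~\ref{lem:complete}. For the other, suppose that a deadline is missed. By Lemma~\ref{lem:short}, the first miss belongs to a job of \(X\). This job has \(x>N+2\), so it is late. By Lemma~\ref{lem:gain} it is triggered, and by Lemma~\ref{lem:trigger} its placement is final.

Starting from this job, step back to the previous job of \(X\) for as long as the current one is linked. The process stops, because only finitely many jobs precede the miss. By Lemma~\ref{lem:link} we obtain late jobs \(J_1,\ldots,J_r\), ending with the one that misses, such that each placement may follow the one before.

The job \(J_1\) is not linked. If \(r=1\), it is triggered and has \(x>N+2\). If \(r>1\), it is not triggered and has \(x>N\). In both cases Lemma~\ref{lem:gain} shows that its placement is initial. The placements therefore form a solution.
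\end{proof}

\section{From Daily Scheduling to implicit deadlines}\label{sec:implicit}

\begin{theorem}\label{thm:pairing}
Fix \(\epsilon>0\). Given a saturated instance of Daily Scheduling, one can compute in polynomial time an implicit-deadline task system with \(U\le1+\epsilon\) and the following properties on two processors. If the instance is feasible, then both global EDF and global RM can miss a deadline. If it is infeasible, the system is schedulable under global EDF and under every fixed priority order.
\end{theorem}

\subsection{Construction}

Let \(\Delta=\max_i\delta_i\) and \(\Omega=2Lw^n+1\). Choose the least \(k\ge1\) such that
\[
Y=2^kw\ \ge\ 12n(\Delta+1)(\Omega+1),
\]
and put \(F=(\Omega+1)Y\). We form a list of \(q=n+wk\) \emph{entries}, each with a \emph{spacing}. Job \(i\) gives a \emph{payload entry} of spacing \(Yb_i-\delta_i\). For each \(h=1,\ldots,k\) there are \(w\) \emph{clock entries} of spacing \(2^hw\). Write \(s_1,\ldots,s_q\) for the spacings and \(s_*\) for their maximum. The reciprocals of the clock spacings sum to \(1-w/Y\), so saturation gives
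\begin{equation}\label{eq:density}
\sum_j\frac1{s_j}\ =\ 1+\sum_i\frac{\delta_i}{Yb_i(Yb_i-\delta_i)}\ \le\ 1+\frac{2n\Delta}{Y^2}\ \le\ 1+\frac1{6F}.
\end{equation}

In this section, let
\[
W=q+1,\qquad Q=\max(4W,\lceil3/\epsilon\rceil),\qquad S=6F(F+2q+2s_*+3).
\]
The short tasks are a \emph{gate} \((1,Q,Q)\) and a \emph{partner} \((1,s_jQ,s_jQ)\) for each entry. The long task \(X\) has period and deadline \(SQ\) and execution time \(SQ-(S-s_*-1)\). So it can afford to wait exactly \(S-s_*-1\) units. There are polynomially many tasks, their parameters have polynomially many bits, and \(U\le1+3/Q\le1+\epsilon\).

A \emph{cover} of an interval of integers assigns an entry to each integer, so that two occurrences of entry \(j\) are always at least \(s_j\) apart.

\subsection{Completeness}

Take a feasible daily schedule, and cut \(\Z\) into blocks of \(w\) integers. Fill each block whose index is congruent to \(2^{h-1}\) modulo \(2^h\) with the clock entries of spacing \(2^hw\), always in the same order. Fill block \(2^kt\) with the jobs of day \(t\), in decreasing order of hour. A job whose hour changes from \(y\) to \(y'\) has a gap of \(Yb_i-(y'-y)\ge Yb_i-\delta_i\). So this is a cover of \(\Z\).

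Release \(X\) at time \(0\). At each time \(tQ\) with \(0\le t<S-s_*\), release the gate and the partner that covers \(t\). These jobs outrank \(X\) under both EDF and RM. They hold both processors for \(S-s_*\) units, so \(X\) misses its deadline.

\subsection{Soundness}

\begin{lemma}\label{lem:cover}
If \(F\) consecutive integers have a cover, then the Daily Scheduling instance is feasible.
\end{lemma}
\begin{proof}
Among any \(Y\) consecutive integers, the clock entries occur at most \(\sum_hY/2^h=Y-w\) times. So there are at least \(w\) payload occurrences among them.

Every payload spacing is at least \(Y/2\), so the whole cover has at most \(n(2\Omega+3)\) payload occurrences. Since \(Y>\Delta n(2\Omega+3)\), we can cut \(\Z\) into \emph{days} of length \(Y\) so that no payload occurrence lies in the first \(\Delta\) positions of a day. Keep \(\Omega\) consecutive complete days of the cover. By the choice of the cut, occurrences of payload \(i\) are at least \(b_i\) days apart.

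Any \(L\) consecutive days therefore contain at most \(\sum_iL/b_i=Lw\) payload occurrences, and they also contain at least \(Lw\). So every day has exactly \(w\), and payload \(i\) occurs exactly \(L/b_i\) times in any \(L\) consecutive days. Its days thus repeat with period \(L\). Its gaps are at least \(b_i\) and average \(b_i\), so they all equal \(b_i\).

Number the payload occurrences of each day \(1,\ldots,w\) from right to left, and let \(p_{t,y}\) be the position of occurrence \(y\) of day \(t\). The \(Y\) integers after \(p_{t,y}\) include at least \(w\) payload occurrences, so \(p_{t+1,y}\le p_{t,y}+Y\). If payload \(i\) has number \(y\) on day \(t\) and number \(y+d\) on day \(t+b_i\), with \(d\ge0\), then
\[
Yb_i-\delta_i\ \le\ p_{t+b_i,y+d}-p_{t,y}\ \le\ Yb_i+p_{t,y+d}-p_{t,y}\ \le\ Yb_i-d .
\]
So \(d\le\delta_i\), and the numbers are valid hours on \(\Omega\) consecutive days. Theorem~\ref{thm:daily} completes the proof.
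\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
It remains to treat an infeasible instance. By Lemma~\ref{lem:short}, it suffices to bound the waiting time \(x\) of a job of \(X\), say with window \([0,SQ)\). The short jobs that run in this window are released in \((-W,SQ)\). By \eqref{eq:density}, the number of partner jobs among them is at most
\[
\sum_j\Bigl(\frac S{s_j}+2\Bigr)\ \le\ S+\frac S{6F}+2q .
\]

Call a gate job \emph{paired} if it runs together with a partner job at some time in the window. Let \(r_1<r_2<\cdots\) be the release times of the paired gate jobs. We claim that
\[
r_{i+F-1}-r_i\ \ge\ (F-1)Q+Q/2 .
\]
Suppose not. Consecutive releases are at least \(Q\) apart, so \(r_{t'}-r_t<(t'-t)Q+Q/2\) whenever \(i\le t<t'<i+F\). Assign to each such \(t\) the entry of a partner job that runs with gate job \(t\). That partner job is released within \(W\) of \(r_t\), so different values of \(t\) give different jobs. If entry \(j\) is assigned to both \(t\) and \(t'\), then
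\[
s_jQ\ <\ (t'-t)Q+Q/2+2W\ \le\ (t'-t+1)Q ,
\]
so \(t'-t\ge s_j\). We have covered \(F\) consecutive integers, contradicting Lemma~\ref{lem:cover}.

By the claim, \(r_{i+F}-r_i\ge(F+\frac12)Q\). So the number of paired gate jobs is at most
\[
F\Bigl(\frac{S+1}{F+1/2}+1\Bigr)\ \le\ S-\frac S{3F}+F+1 .
\]
While \(X\) waits, two unit jobs run, each a partner job or a paired gate job. Therefore
\[
2x\ \le\ 2S-\frac S{6F}+F+2q+1\ =\ 2(S-s_*-1),
\]
and \(X\) meets its deadline.
\end{proof}

\section{The main theorems and their consequences}\label{sec:main}

\begin{proof}[Proof of Theorems~\ref{thm:edf} and~\ref{thm:implicit}]
The upper bounds are Proposition~\ref{prop:space}. Theorems~\ref{thm:bins} and~\ref{thm:relay} show that unschedulability under EDF is \(\PSPACE\)-hard with unary parameters. Theorems~\ref{thm:daily} and~\ref{thm:pairing} show that unschedulability is \(\PSPACE\)-hard for both schedulers in the setting of Theorem~\ref{thm:implicit}. Finally, \(\PSPACE\) is closed under complement.
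\end{proof}

\begin{corollary}\label{cor:more}
Theorems~\ref{thm:edf} and~\ref{thm:implicit} hold for every fixed number \(m\ge2\) of processors, the latter with \(U\le m-1+\epsilon\).
\end{corollary}
\begin{proof}
Add \(m-2\) tasks \((1,1,1)\). They occupy at most \(m-2\) processors, so \eqref{eq:two} still holds among the original tasks, and the soundness proofs apply unchanged.

A new job never waits. Under RM this is immediate. Under EDF, every pending short job is more than one unit from its deadline, so a new job can be outranked only by \(X\) and by the other new jobs. For completeness, release the new tasks at every integer time, which leaves exactly two processors.
\end{proof}

\begin{corollary}\label{cor:assign}
It is \(\PSPACE\)-complete to decide whether a constrained-deadline system with binary parameters is schedulable on two processors under some fixed priority order.
\end{corollary}
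\begin{proof}
All orders can be tried in polynomial space. For hardness, take the system of Section~\ref{sec:implicit}, which has \(W\ge3\) unit tasks, and reduce their relative deadlines to \(W-1\).

Suppose that the last task in the order is a unit task. Release it together with \(X\), and release the other unit tasks one after another. It waits \(W-1\) units and misses its deadline. So \(X\) must come last.

A fixed-priority schedule does not depend on the deadlines, so the bound on busy intervals in Lemma~\ref{lem:short} still holds. With \(X\) last, a unit job is thus delayed by at most one job of each other unit task. It finishes within \(1+(W-1)/2\le W-1\) of its release. By Section~\ref{sec:implicit}, \(X\) can miss a deadline exactly when the Daily Scheduling instance is feasible.
\end{proof}

\paragraph{Fixed priorities have a short memory.}
Theorem~\ref{thm:edf} has no counterpart for fixed priorities unless \(\NP=\PSPACE\).

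\begin{proposition}\label{prop:unary}
Global fixed-priority schedulability of constrained-deadline sporadic tasks on two processors, with unary parameters, is \(\coNP\)-complete.
\end{proposition}
\begin{proof}
Number the tasks by decreasing priority, and let \(D_*\) be the largest relative deadline. Suppose that the first miss belongs to a job of task \(k\) released at \(t\). For each \(i\le k\), keep the jobs of task \(i\) released between \(t-(k-i)D_*\) and the miss, and delete all other jobs. Every higher-priority job that was pending together with a kept job is itself kept. By induction on \(i\), the kept jobs are scheduled as before. So unschedulability has a witness of polynomial length.

For hardness, take positive integers \(c_i\) with sum \(qB\). It is strongly \(\NP\)-hard to decide whether they split into \(q\) groups of sum \(B\) \cite{GJ79}. Put \(W=(q+1)B\), \(Q=10W\) and \(P=qQ-W\). In order of priority, create a gate \((B,Q,Q)\), an item \((c_i,Q,2qQ)\) for each \(i\), and a task \(X=(P-qB+1,P,P)\).

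By Lemma~\ref{lem:short}, only \(X\) can miss first, and its window meets at most \(q\) gate jobs and one job of each item. A miss requires \(X\) to wait \(qB\) units. Then all the work of the items must run beside the gate, one item at a time. Each item meets only one gate job, so the items split as required. Conversely, given a split, release \(X\) at time \(0\) and release one group with the gate at each of the times \(0,Q,\ldots,(q-1)Q\).
\end{proof}

We leave open whether global EDF schedulability remains \(\PSPACE\)-hard when deadlines are implicit and, at the same time, parameters are unary.

\end{document}
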